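\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Cat}{\underline{\mathbf{Cat}}}
\newcommand{\TCat}{\underline{\mathbf{2Cat}}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\hoc}{\operatorname{hocolim}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ner}{\mathrm{N}}
\newcommand{\tb}{|\!|}
\newcommand{\thb}{|\!|\!|}
\newcommand{\gro}{{\textstyle\int}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title[The Homotopy Colimit Theorem for 2-functors]{A short proof of the Homotopy Colimit Theorem for 2-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18N10, 55P15, 55U10}
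\keywords{2-category, Grothendieck construction, homotopy colimit}

\begin{abstract}
Cegarra and Heredia proved that the Grothendieck construction on a 2-diagram of 2-categories represents its homotopy colimit. We deduce their theorem from two elementary facts: natural transformations give homotopies, and the diagonal of bisimplicial sets preserves levelwise weak equivalences. Neither the Artin--Mazur codiagonal nor Thomason's theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

A 2-diagram of 2-categories is a 2-functor $\D:C\to\TCat$, or $\D:C^{\op}\to\TCat$, on a small 2-category $C$. Its values can be put together either into a simplicial 2-category $\hoc_C\D$ or into a single 2-category $\int_C\D$, the Grothendieck construction. The Homotopy Colimit Theorem of Cegarra and Heredia \cite[Theorem 5.1]{CH} provides a natural homotopy equivalence of classifying spaces
\begin{equation}\label{main}
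\thb\hoc_C\D\thb\simeq\tb\gro_C\D\tb .
\end{equation}
For ordinary diagrams of categories this is due to Thomason \cite[Theorem 1.2]{Th}, and for 2-diagrams of categories to Cegarra \cite[Theorem 4.5]{Ce}. See also Carrasco, Cegarra and Garz\'on \cite{CCG} for diagrams of bicategories, and Gepner and Heine \cite{GH} for the Grothendieck construction as a lax colimit of weak higher categories.

The proof in \cite{CH} applies four times the theorem that the diagonal and the codiagonal of a bisimplicial set are weakly equivalent \cite{CR}, and it matches several iterated codiagonals by working out their simplices, faces and degeneracies. For 2-diagrams of categories, Gill and Sarazola \cite[\S3.1]{GS} explain why the obvious attempts at a direct simplicial map fail in both directions, and they too turn to the codiagonal.

The proof given here rests on the observation that, for a 2-diagram of categories, the two constructions lie inside one bisimplicial set. One is a deformation retract of it row by row, and the other column by column. The general theorem follows by using this observation twice: once over $C$, and once over the categories that form the nerve of $C$.

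Several ingredients have precedents. Lemma \ref{rows} adapts the argument of Waldhausen's Swallowing Lemma \cite[Lemma 1.6.5]{Wa}. The retraction in Lemma \ref{columns} is close to the one with which del Hoyo compares the cleaved and fibred nerves of a cofibred category \cite[\S3]{dH}. The fibration in Lemma \ref{local} is well known (see Buckley \cite{Bu}), and the trisimplicial set \eqref{middle}, where our two steps meet, is the one called $E$ in \cite{CH}. Our contribution is the elementary comparison of $E$ with the two sides of \eqref{main}. No result of these papers is assumed.

Sections 2 and 3 recall the definitions and the two facts we need. The proof occupies Section 4, on 2-diagrams of categories, and Section 5, on the general case. As in \cite{CH}, it produces \eqref{main} as a zigzag of natural maps, each a homotopy equivalence. Section 6 is a complement, showing that the zigzag can be replaced by a single natural map.

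\section{Nerves and classifying spaces}

All 2-categories, 2-functors and 2-natural transformations are strict. The small ones form the 2-category $\TCat$. A category is treated as a 2-category with identity 2-cells only, so that $\Cat\subseteq\TCat$. We write $\circ$ for horizontal composition and $\cdot$ for vertical composition.

The nerve of a 2-category $A$ is the simplicial category with
\[
\ner_mA=\coprod_{a_0,\dots,a_m}A(a_0,a_1)\times\dots\times A(a_{m-1},a_m).
\]
Taking nerves again gives a bisimplicial set $\ner\ner A$, and the classifying space of $A$ is $\tb A\tb=|\Diag\ner\ner A|$. For a simplicial 2-category $S$, the same process gives a trisimplicial set, and $\thb S\thb=|\Diag\ner\ner S|$.

It is useful to read the double nerve in the other order. Let $A^{(p)}$ be the category with the objects of $A$, whose arrows $a\to b$ are the functors $[p]\to A(a,b)$, composed pointwise. Then
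\begin{equation}\label{swap}
\ner_p\ner_mA=\ner_mA^{(p)}.
\end{equation}
The functor $A\mapsto A^{(p)}$ preserves products and coproducts, and it leaves categories unchanged.

A simplicial map is a \emph{weak equivalence} if its realization is a homotopy equivalence. The homotopy theory needed for the theorem is contained in the next two statements.

\begin{fact}[{\cite[Proposition 2.1]{Se}}]\label{nat}
A natural transformation between two functors induces a homotopy between their nerves. In particular, the nerve of a functor that has an adjoint is a weak equivalence.
\end{fact}

\begin{fact}[{\cite[Chapter IV, \S1]{GJ}}]\label{real}
If $X\to Y$ is a bisimplicial map and every $X_{n,\bullet}\to Y_{n,\bullet}$ is a weak equivalence, then so is $\Diag X\to\Diag Y$. The same holds with the two variables exchanged.
\end{fact}

\section{The homotopy colimit and Grothendieck constructions}

To give a 2-functor $\D:C\to\TCat$ is to give 2-categories $\D_c$ and an associative, unital action by 2-functors
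\[
\ast:C(a,b)\times\D_a\longrightarrow\D_b .
\]
In formulas, a cell may stand for its identity. Thus $f\ast x$ and $\alpha\ast x$ are the $f_*x$ and $\alpha_*x$ of \cite{CH}. For composable 2-cells $\alpha,\beta$ of $C$ and 1-cells $w,w'$ of $\D_a$, functoriality of the action says that
\begin{equation}\label{inter}
(\beta\ast w')\circ(\alpha\ast w)=(\beta\cdot\alpha)\ast(w'\circ w).
\end{equation}
A \emph{map of diagrams} $(C,\D)\to(C',\D')$ is a 2-functor $F:C\to C'$ with a 2-natural transformation $\D\Rightarrow\D'F$. Naturality in $(C,\D)$ always refers to these maps.

The \emph{homotopy colimit} of $\D$ is the simplicial 2-category
\[
(\hoc_C\D)_m=\coprod_{c_0,\dots,c_m}\D_{c_0}\times C(c_0,c_1)\times\dots\times C(c_{m-1},c_m),
\]
where $d_0$ is given by the action and the other operators come from $\ner C$.

The \emph{Grothendieck construction} $\int_C\D$ has objects $(a,x)$, with $x$ an object of $\D_a$. A 1-cell $(f,u):(a,x)\to(b,y)$ consists of $f:a\to b$ and $u:f\ast x\to y$. A 2-cell $(\alpha,\phi):(f,u)\Rightarrow(g,v)$ consists of $\alpha:f\Rightarrow g$ and $\phi:u\Rightarrow v\circ(\alpha\ast x)$. The compositions are
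\begin{align}
(f',u')\circ(f,u)&=(f'\circ f,\ u'\circ(f'\ast u)),\label{c1}\\
(\alpha',\phi')\circ(\alpha,\phi)&=(\alpha'\circ\alpha,\ \phi'\circ(f'\ast\phi)),\label{c2}\\
(\beta,\psi)\cdot(\alpha,\phi)&=(\beta\cdot\alpha,\ (\psi\circ1_{\alpha\ast x})\cdot\phi),\label{c3}
\end{align}
where, in \eqref{c2}, $f'$ is the source of $\alpha'$. The spaces in \eqref{main} are the realizations of the simplicial sets
\[
\sH(C,\D)=\Diag\ner\ner\hoc_C\D,\qquad
\sG(C,\D)=\Diag\ner\ner\gro_C\D .
\]

For a contravariant diagram $\D:C^{\op}\to\TCat$, with action written $f^*$, $\alpha^*$, one puts
\[
(\hoc_C\D)_m=\coprod_{c_0,\dots,c_m}C(c_0,c_1)\times\dots\times C(c_{m-1},c_m)\times\D_{c_m},
\]
the action giving the last face. In this case $\int_C\D$ has 1-cells $(f,\,u:x\to f^*y)$ and 2-cells $(\alpha,\,\phi:\alpha^*y\circ u\Rightarrow v)$, with the dual compositions.

The two variances are related as follows. Let $A^\circ$ denote $A$ with both its 1-cells and its 2-cells reversed. Applying $(-)^\circ$ to the actions $C(a,b)\times\D_b\to\D_a$ gives a covariant diagram $\D^\circ:c\mapsto(\D_c)^\circ$ on $C^\circ$. We have $\int_C\D=(\int_{C^\circ}\D^\circ)^\circ$, while $\hoc_C\D$ is obtained from $\hoc_{C^\circ}\D^\circ$ by applying $(-)^\circ$ in each degree and reversing the simplicial order. Since $(-)^\circ$ reverses both directions of the double nerve,
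\begin{equation}\label{dual}
\sH(C,\D)=\sH(C^\circ,\D^\circ)^{\op},\qquad
\sG(C,\D)=\sG(C^\circ,\D^\circ)^{\op}.
\end{equation}
A simplicial set and its opposite have naturally homeomorphic realizations. Hence a natural comparison of $\sH$ with $\sG$ for covariant diagrams gives one for contravariant diagrams.

\section{The theorem for 2-diagrams of categories}

Fix a 2-functor $P:C\to\Cat$. Given functors $f:[p]\to C(a,b)$ and $x:[p]\to P_a$, let $f\ast x$ be the composite
\[
[p]\xrightarrow{(f,x)}C(a,b)\times P_a\xrightarrow{\ \ast\ }P_b .
\]
This pointwise action makes the functor categories $P_c^{[p]}$ into an ordinary diagram of categories on $C^{(p)}$. Let $R(p)$ be its Grothendieck construction. Thus the objects of $R(p)$ are the pairs $(a,\,x:[p]\to P_a)$, and an arrow $(f,u):(a,x)\to(b,y)$ consists of a functor $f:[p]\to C(a,b)$ and a natural transformation $u:f\ast x\Rightarrow y$. Composition is given by \eqref{c1}. Precomposition with the maps $[p']\to[p]$ makes $R$ a simplicial category. It has two simplicial subcategories
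\[
H(p)\ \subseteq\ R(p)\ \supseteq\ G(p),
\]
where $H(p)$ has all the objects but only the arrows $(f,u)$ with $u$ an identity, and $G(p)$ is the full subcategory on the objects $(a,x)$ with $x$ constant. We study the bisimplicial set $\ner_mR(p)$, first with $p$ fixed and then with $m$ fixed.

\begin{lemma}\label{rows}
There is an isomorphism $G(p)\cong(\int_CP)^{(p)}$, natural in $[p]$. For each $p$, the inclusion $G(p)\subseteq R(p)$ has a left adjoint.
\end{lemma}

\begin{proof}
For constant $x$ and $y$, an arrow $(a,x)\to(b,y)$ is a functor $f:[p]\to C(a,b)$ together with arrows $u(k):f(k)\ast x\to y$ such that $u(k)=u(l)\circ(f(k\le l)\ast x)$. This is exactly a functor $[p]\to(\int_CP)((a,x),(b,y))$. Composition is given by \eqref{c1} on both sides, which proves the first assertion.

For any object $(a,x)$ of $R(p)$, the arrows $\eta(k):x(k)\to x(p)$ define an arrow $(1,\eta):(a,x)\to(a,x(p))$ to an object of $G(p)$. For constant $y$, composing with it gives the map
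\[
G(p)\big((a,x(p)),(b,y)\big)\to R(p)\big((a,x),(b,y)\big),\quad
(f,v)\mapsto(f,\,v\circ(f\ast\eta)).
\]
A natural transformation from a functor on $[p]$ to a constant functor is freely determined by its component at $p$, and the component of $f\ast\eta$ at $p$ is an identity. So this map is bijective, and $(1,\eta)$ is the unit of an adjunction.
\end{proof}

\begin{lemma}\label{columns}
There is an isomorphism $\ner_mH(p)\cong\ner_p(\hoc_CP)_m$, natural in $[m]$ and $[p]$. For each $m$, the inclusion $\ner_mH(\bullet)\subseteq\ner_mR(\bullet)$ is a weak equivalence.
\end{lemma}

\begin{proof}
A string of $m$ arrows of $H(p)$ is freely determined by its first object $(c_0,x_0)$ and the functors $f_i:[p]\to C(c_{i-1},c_i)$. The face $d_0$ replaces $(x_0,f_1)$ by $f_1\ast x_0$, and the other operators in $m$ are those of $\ner C^{(p)}$. This proves the first assertion.

Let $S$ be the category whose objects are the strings
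\[
s:\quad(c_0,x_0)\xrightarrow{(f_1,u_1)}(c_1,x_1)\longrightarrow\cdots\xrightarrow{(f_m,u_m)}(c_m,x_m)
\]
of 1-cells of $\int_CP$. There are arrows $s\to s'$ only if $c_i=c'_i$ for all $i$. They are then the families of arrows $w_i:x_i\to x'_i$ and 2-cells $\alpha_i:f_i\Rightarrow f'_i$ satisfying
\begin{equation}\label{square}
w_i\circ u_i=u'_i\circ(\alpha_i\ast w_{i-1})\qquad(1\le i\le m),
\end{equation}
and they compose componentwise. A functor $[p]\to S$ is the same as a string of $m$ arrows of $R(p)$, since \eqref{square} expresses the naturality of the $u_i$. So $\ner_mR(\bullet)=\ner S$. Likewise $\ner_mH(\bullet)=\ner T$, where $T\subseteq S$ is the full subcategory of strings in which every $u_i$ is an identity.

Define a retraction $r:S\to T$ by keeping the $f_i$ and $\alpha_i$, and replacing the $x_i$ and $w_i$ by
\[
\bar x_0=x_0,\quad\bar x_i=f_i\ast\bar x_{i-1},\qquad
\bar w_0=w_0,\quad\bar w_i=\alpha_i\ast\bar w_{i-1}.
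\]
Define $e_i:\bar x_i\to x_i$ by $e_0=1$ and $e_i=u_i\circ(f_i\ast e_{i-1})$. Together with the identities of the $f_i$, these satisfy \eqref{square}, and so form an arrow $rs\to s$. Its naturality in $s$ means that $w_i\circ e_i=e'_i\circ\bar w_i$. This is clear for $i=0$, and it follows inductively from \eqref{square} and \eqref{inter}:
\[
w_i\circ e_i
=u'_i\circ\big(\alpha_i\ast(w_{i-1}\circ e_{i-1})\big)
=u'_i\circ\big(\alpha_i\ast(e'_{i-1}\circ\bar w_{i-1})\big)
=e'_i\circ\bar w_i .
\]
By Fact \ref{nat}, $\ner r$ is a homotopy inverse of the inclusion.
\end{proof}

\begin{proposition}\label{cat}
For every $2$-diagram of categories $P$ on $C$, covariant or contravariant, there are a simplicial set $\sR(C,P)$ and weak equivalences
\[
\sH(C,P)\longrightarrow\sR(C,P)\longleftarrow\sG(C,P),
\]
all natural in $(C,P)$.
\end{proposition}

\begin{proof}
By \eqref{dual} we may take $P$ covariant. Put $\sR(C,P)=\Diag\ner R$. The inclusions $\ner H\subseteq\ner R\supseteq\ner G$ are bisimplicial and natural in $(C,P)$. The two lemmas and \eqref{swap} identify $\Diag\ner H$ with $\sH(C,P)$ and $\Diag\ner G$ with $\sG(C,P)$. The first inclusion is a weak equivalence for each $m$, by Lemma \ref{columns}. The second is one for each $p$, by Lemma \ref{rows} and Fact \ref{nat}. Now apply Fact \ref{real}.
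\end{proof}

Only the inclusions have to be bisimplicial in this argument. The left adjoints need not be compatible as $p$ varies, nor the retractions as $m$ varies.

\section{The theorem for 2-diagrams of 2-categories}

A 2-functor $\D:C\to\TCat$ gives rise to two families of diagrams of categories.

The first is obtained by applying $(-)^{(q)}$ to the actions of $\D$. This gives actions $C(a,b)\times\D_a^{(q)}\to\D_b^{(q)}$, that is, 2-functors
\[
\D^{(q)}:C\to\Cat,
\]
simplicial in $q$. Since $(-)^{(q)}$ preserves products and coproducts, \eqref{swap} gives
\begin{equation}\label{left}
\ner_q\ner_p(\hoc_C\D)_m\cong\ner_p(\hoc_C\D^{(q)})_m ,
\end{equation}
naturally in $[m]$, $[p]$ and $[q]$.

The second consists of contravariant diagrams on the ordinary categories $\ner_mC$,
\[
L_m:(\ner_mC)^{\op}\to\Cat .
\]
For a string $f=(f_i:c_{i-1}\to c_i)_{1\le i\le m}$, put
\[
L_m(f)=\coprod_{x_0,\dots,x_m}\ \prod_{i=1}^m\D_{c_i}(f_i\ast x_{i-1},\,x_i),
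\]
where $x_i$ runs over the objects of $\D_{c_i}$. For an arrow $\alpha=(\alpha_i):f\to g$ of $\ner_mC$, the functor $\alpha^*:L_m(g)\to L_m(f)$ precomposes the $i$th factor with $\alpha_i\ast x_{i-1}$.

\begin{lemma}\label{local}
The pairs $(\ner_mC,L_m)$ form a simplicial object in the category of contravariant diagrams, and there are isomorphisms
\begin{align}
\gro_{\ner_mC}L_m&\cong\ner_m\gro_C\D,\label{right}\\
\ner_p\ner_m\gro_C\D^{(q)}&\cong\ner_q(\hoc_{\ner_mC}L_m)_p,\label{middle}
\end{align}
natural in $[m]$, $[p]$, $[q]$ and $(C,\D)$.
\end{lemma}

\begin{proof}
An object of $\ner_m\int_C\D$ is a string $f$ with an object $u$ of $L_m(f)$. An arrow $(f,u)\to(g,v)$ is an arrow $\alpha:f\to g$ of $\ner_mC$ with an arrow $\phi:u\to\alpha^*v$ of $L_m(f)$. By \eqref{c3}, these compose as in $\int_{\ner_mC}L_m$. This gives \eqref{right} for each $m$.

The faces and degeneracies of $\ner\int_C\D$ lie over those of $\ner C$, so they restrict to functors between the fibres $L_m(f)$. Explicitly, they drop an end term, replace $u_i,u_{i+1}$ by $u_{i+1}\circ(f_{i+1}\ast u_i)$, or insert an identity, and similarly on arrows. By \eqref{c2}, the faces and degeneracies preserve arrows of the form $(\alpha,1)$. Their restrictions therefore commute with the functors $\alpha^*$, because $\alpha^*$ is determined on objects by the arrows $(\alpha,1):(f,\alpha^*v)\to(g,v)$, and on arrows by the equation $(1,\psi)\cdot(\alpha,1)=(\alpha,1)\cdot(1,\alpha^*\psi)$. This makes $(\ner_mC,L_m)$ simplicial in $m$. As $(\alpha,\phi)=(\alpha,1)\cdot(1,\phi)$, the isomorphism \eqref{right} is natural in $[m]$.

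When $\D$ is replaced by $\D^{(q)}$, the diagram $L_m$ and its simplicial operators are replaced by their images under $\ner_q$. So \eqref{right}, applied to $\D^{(q)}$, identifies $\ner_m\int_C\D^{(q)}$ with the category of elements of the set-valued functor $\ner_qL_m$. The nerve of that category is
\[
[p]\longmapsto\coprod_{f^0\to\dots\to f^p\ \text{in}\ \ner_mC}\ner_qL_m(f^p),
\]
with last face given by the action. This is the right side of \eqref{middle}.
\end{proof}

\begin{theorem}[Homotopy Colimit Theorem]\label{hct}
Let $C$ be a $2$-category, and let $\D:C\to\TCat$ or $\D:C^{\op}\to\TCat$ be a $2$-functor. Then $\sH(C,\D)$ and $\sG(C,\D)$ are joined by a zigzag of weak equivalences, natural in $(C,\D)$. Hence there is a natural homotopy equivalence
\[
\thb\hoc_C\D\thb\simeq\tb\gro_C\D\tb .
\]
\end{theorem}

\begin{proof}
By \eqref{dual} we may take $\D$ covariant. Then
\begin{align*}
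\sH(C,\D)&\cong\Diag\big([q]\mapsto\sH(C,\D^{(q)})\big)&&\text{by \eqref{left}}\\
&\simeq\Diag\big([q]\mapsto\sG(C,\D^{(q)})\big)&&\text{by Proposition \ref{cat}}\\
&\cong\Diag\big([m]\mapsto\sH(\ner_mC,L_m)\big)&&\text{by \eqref{middle}}\\
&\simeq\Diag\big([m]\mapsto\sG(\ner_mC,L_m)\big)&&\text{by Proposition \ref{cat}}\\
&\cong\sG(C,\D)&&\text{by \eqref{right}.}
\end{align*}
Each $\simeq$ stands for the two maps of Proposition \ref{cat}, applied levelwise. They are bisimplicial by naturality, and their diagonals are weak equivalences by Fact \ref{real}.
\end{proof}

\section{Replacing the zigzag by a single map}

The proof of the theorem is complete. For this complement we use two more standard homeomorphisms. First, for a bisimplicial set $X$, the space $|\Diag X|$ is naturally homeomorphic to the iterated realization of $X$, a quotient of $\coprod X_{m,p}\times\Delta^m\times\Delta^p$, by $[z,t]\mapsto[z,t,t]$ \cite[\S1]{Qu}. Second, let $\sd Y$ be the edgewise subdivision of a simplicial set $Y$, obtained by precomposing $Y$ with the ordinal sum $[n]\mapsto[n]\sqcup[n]=[2n+1]$. Then $[z,t]\mapsto[z,(t/2,t/2)]$ is a natural homeomorphism $|\sd Y|\cong|Y|$ \cite[Lemma 1.1]{BHM}. The map $\rho$ below is suggested by the counit of the adjunction between total d\'ecalage and codiagonal; see \cite{St}.

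\begin{proposition}
For $\D$ as in Theorem \ref{hct}, there is a homotopy equivalence $\tb\int_C\D\tb\to\thb\hoc_C\D\thb$ that commutes strictly with maps of diagrams.
\end{proposition}

\begin{proof}
It is enough to construct a natural weak equivalence $\rho:\sd\sG(C,P)\to\sH(C,P)$ for $P:C\to\Cat$. Indeed, $\rho$ gives a natural map $|\sG|\cong|\sd\sG|\to|\sH|$, and \eqref{dual} gives its contravariant version. Applied levelwise, these replace the two zigzags in the proof of Theorem \ref{hct} by maps pointing the same way, which are homotopy equivalences by Fact \ref{real}.

An $n$-simplex $z$ of $\sd\sG$ is a functor $[2n+1]\to G(2n+1)$, with objects $(c_i,x_i)$ and arrows $(f_{ij},u_{ij})$ for $i\le j$. Define $\kappa:\sd\sG\to\sG$ by keeping the indices $i,j>n$ and restricting $f_{ij}$ and $u_{ij}$ to $[n]\subset[2n+1]$. In the iterated realization of $\ner_mG(p)$, the formula
\[
[z,t]\longmapsto\big[z,\ (\lambda t,(1-\lambda)t),\ ((1-\lambda)t,\lambda t)\big],\qquad0\le\lambda\le\tfrac12,
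\]
is a homotopy from $|\kappa|$ to the homeomorphism $|\sd\sG|\cong|\sG|$. So $\kappa$ is a weak equivalence.

For $k\le l\le j$, the naturality of $u_{lj}$ and \eqref{c1} give
\begin{equation}\label{cocone}
u_{lj}(l)\circ\big(f_{lj}(k\le l)\ast u_{kl}(k)\big)
=u_{lj}(k)\circ\big(f_{lj}(k)\ast u_{kl}(k)\big)=u_{kj}(k).
\end{equation}
For $j>n$, define $y_j:[n]\to P_{c_j}$ by
\[
y_j(k)=f_{kj}(k)\ast x_k,\qquad y_j(k\le l)=f_{lj}(k\le l)\ast u_{kl}(k).
\]
This preserves the composite $k\le l\le l'$, by \eqref{inter} and by \eqref{cocone} for $k,l,l'$. For $j\le j'$ we have $y_{j'}=f_{jj'}|_{[n]}\ast y_j$. Thus the objects $(c_j,y_j)$ and the arrows $(f_{jj'}|_{[n]},1)$ form a functor $\rho z:[n]\to H(n)$.

By \eqref{cocone}, the arrows $v_j(k)=u_{kj}(k)$ define a natural transformation $v_j:y_j\Rightarrow x_j$. By \eqref{c1}, $u_{jj'}(k)\circ(f_{jj'}(k)\ast v_j(k))=v_{j'}(k)$. So the arrows $(1,v_j)$ form a natural transformation $\rho z\Rightarrow\kappa z$, that is, a functor $V_z:[n]\times[1]\to R(n)$. All these formulas commute with reindexing along maps $[n']\to[n]$. Hence $\rho$ is simplicial, and $(z,\tau)\mapsto V_z\circ(1,\tau)$, for $\tau:[n]\to[1]$, is a simplicial homotopy between
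\[
\sd\sG\xrightarrow{\ \rho\ }\sH\subseteq\sR
\qquad\text{and}\qquad
\sd\sG\xrightarrow{\ \kappa\ }\sG\subseteq\sR .
\]
Since $\kappa$ and both inclusions are weak equivalences, so is $\rho$.
\end{proof}

\end{document}
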